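# A Short Proof of the Bound on Line Transversals of Convex Polyhedra in $\mathbb{R}^3$

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, elementary proof of the theorem of Kaplan, Rubin and Sharir that the line transversals of $k$ convex polyhedra in $\mathbb{R}^3$, with $n$ facets in all, form a set of complexity $O(n^2k^{1+\varepsilon})$ for every $\varepsilon>0$. We also prove their nearly tight bound $O(nk^{1+\varepsilon})$ for the transversals that meet a fixed line.

The original proof combines a charging scheme with random sampling. Ours uses neither. It splits the polyhedra into arbitrary groups and recurses on the unions of two groups.

## 1 Introduction

**Background.** Let $\mathcal P$ be a family of $k$ convex polyhedra in $\mathbb{R}^3$, possibly intersecting, with $n$ facets altogether. A *transversal* is a line that meets all of them. We write $\mathcal T(\mathcal P)$ for the set of transversals, and $\mathcal T_{\ell_0}(\mathcal P)$ for those that also meet a given line $\ell_0$. The complexity of either set is measured by the number of its vertices, the *extremal stabbing lines*.

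Pellegrini and Shor [7] bounded the complexity of $\mathcal T(\mathcal P)$ by $n^32^{O(\sqrt{\log n})}$, and Agarwal [1] lowered this to $O(n^3\log n)$. Brönnimann et al. [2] obtained the bound $O(n^2k^2)$, which counts all lines tangent to four polyhedra, whether or not they are transversals. Kaplan, Rubin and Sharir [4] then proved the bound $O(nk^{1+\varepsilon})$ for $\mathcal T_{\ell_0}(\mathcal P)$ and deduced the bound $O(n^2k^{1+\varepsilon})$ for $\mathcal T(\mathcal P)$. We know of no other proof of these results.

The argument of [4] reduces the problem to many planar regions, each lying between two envelopes. The difficulty is that one curve may bound many of these regions. To count the repetitions, the authors slide lines out of the set of transversals and charge them to lines that miss few polyhedra, following Sharir [8]. They count the charged lines by two applications of the Clarkson–Shor sampling technique [3].

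**Our contribution.** We count the repetitions directly. Split $\mathcal P$ into groups. A transversal that is tangent to two polyhedra is also a transversal of the two groups containing them, so the unions of two groups supply all the curves we need. We cut these curves wherever they pass from one planar problem to another. The cuts are again transversals of two groups, and a planar estimate counts them. This gives a recurrence with a two-line solution.

Thus depth, sliding, charging and sampling all disappear. The geometry is also lighter. We describe a line by its points on $\ell_0$ and on an edge, so that the planar problems become the cells of an arrangement of straight lines. This replaces the spherical arrangement, the subdivision of $\ell_0$, and the tangent functions with their breakpoint analysis in [4]. No result of [2] or [4] is assumed. The one theorem we quote is the textbook bound for envelopes of univariate functions, and Appendix B shows how to avoid it.

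Several ideas come from earlier work. From [4] we keep the reduction to a fixed line, the planar problems attached to an edge, the count of transversals parallel to a plane, and the separating planes, whose use goes back to Wenger [10]. Lemma 2.2 uses the generic case of an event count in [2]. Coordinates on two lines appear in [6]. Recursion on groups is also a known device. Its closest relative is the partition technique of Koltun and Sharir [5] for overlays of envelopes, and we recall a recursion of this kind in [7]. The new step is Lemma 3.2.

## 2 Preliminaries

We may assume that the polyhedra are bounded: intersecting each with a large generic simplex adds at most $4k\le 4n$ facets and preserves all extremal stabbing lines. For $\mathcal Q\subseteq\mathcal P$, let $n(\mathcal Q)$ be its number of facets. By Euler's formula, $\mathcal Q$ has at most $3n(\mathcal Q)$ edges and $2n(\mathcal Q)$ vertices. Take $\ell_0$ as the $z$-axis, and let $\mathcal L$ be the set of lines that meet $\ell_0$ or are parallel to it.

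A line is *tangent* to $P$ if it meets $P$ but not its interior. It *touches* $P$ at an edge $e$ if it meets $P$ in a single point, interior to $e$. The *weight* of a tangency is the number of conditions it imposes on the line:

- 1 if the line touches an edge;
- 2 if it passes through a vertex or lies in the plane of a facet, and 3 if it does both;
- 4 if it passes through two vertices or lies in two facet planes.

The weight of a line is the sum of the weights of its tangencies.

**General position.** As in [4], we work in general position. We use the following properties, which hold after a small generic affine perturbation of each polyhedron.

- **(G1)** Edges of different polyhedra are skew, and no vertex lies in a facet plane of another polyhedron. The line $\ell_0$ is skew to every edge and parallel to no facet.
- **(G2)** Every line has weight at most 4, and every line of $\mathcal L$ has weight at most 3. A line of $\mathcal L$ touching three polyhedra is parallel neither to $\ell_0$ nor to a facet.
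- **(G3)** Let $e,f$ be edges of different polyhedra. Among the lines of $\mathcal L$ meeting both, at most two meet a given edge of a third polyhedron, and at most two are parallel to a given facet. In each case these lines are simple roots of the quadratic equation that defines them.

The extremal stabbing lines are the transversals of weight 4, or of weight 3 when we work within $\mathcal L$. As usual, it suffices to count them: each boundary face has such a vertex in its closure, and each vertex lies on $O(1)$ faces. Degenerate families are left, as in [4], to the customary perturbation convention [9].

**Pencils and arcs.** A *pencil* consists of the lines in a plane through one point, its *apex*, which may be at infinity.

**Lemma 2.1.** *Suppose that the plane of a pencil contains no edge of $Q$ and that its apex lies on no edge of $Q$. Then at most two lines of the pencil touch $Q$. Near such a line, the lines of the pencil meet $Q$ on one side and miss it on the other. The side does not change as the pencil and the touching line vary continuously under these hypotheses.*

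*Proof.* The plane crosses the touched edge, so it cuts $Q$ in a two-dimensional convex polygon. The line meets this polygon only in a vertex, which is not the apex, and a pencil has at most two such lines. The side in question is determined by the side of the line containing the polygon and, for a finite apex, the side of the apex containing the vertex. Neither can change. $\square$

By (G1), every pencil used below satisfies these hypotheses.

Let $e,f$ be edges of different members of $\mathcal Q$. In projective space, the lines meeting $\ell_0$ and the lines of $e$ and $f$ form a closed curve, a *regulus*. Exactly one of them passes through each point of any of the three defining lines. Consider the lines of the regulus that touch both $e$ and $f$ and meet the interiors of all other members of $\mathcal Q$. They form an open subset of the regulus, which is proper because $e$ is bounded. Its components, over all choices of $e$ and $f$, are the *arcs* of $\mathcal Q$. Distinct arcs are disjoint.

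A *triple line* of $\mathcal Q$ is a transversal of $\mathcal Q$ in $\mathcal L$ that touches three of its members. Let $N(\mathcal Q)$ be the number of triple lines.

**Lemma 2.2.** *The number of arcs of $\mathcal Q$, and the number of its extremal stabbing lines in $\mathcal L$, are both $O(N(\mathcal Q)+n(\mathcal Q)|\mathcal Q|)$.*

*Proof.* The lines of $\mathcal L$ through a vertex form a pencil, and so do those in a facet plane.

Consider an end of an arc defined by $e$ and $f$. If it still touches both edges, then it is tangent to a third polyhedron, so it is a triple line by (G2). Each triple line accounts for at most six ends. Otherwise it has ceased to touch one of the edges, say $e$. It then belongs to one of four pencils, given by the two endpoints of $e$ and the two facets at $e$, and it still touches $f$ by (G2). By Lemma 2.1 there are at most $8|\mathcal Q|$ choices of this line and $f$ for each $e$. Each choice accounts for at most two ends. This bounds the number of arcs.

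An extremal stabbing line that is not a triple line has weights $2+1$ or $3$. In the first case it lies in one of $O(n(\mathcal Q))$ pencils and touches another polyhedron, so Lemma 2.1 applies again. In the second case it is determined by a vertex and an incident facet, and there are $O(n(\mathcal Q))$ such pairs. $\square$

**A planar estimate.** By a *curve* we mean the graph of a continuous function on an open interval. Put $\beta(m)=2^{\alpha(m)}$, where $\alpha$ is the inverse Ackermann function. We use the Davenport–Schinzel bound [9]: *if any two of $m$ curves have at most two common points, then their upper and lower envelopes have $O(m\beta(m))$ pieces.*

Let $S\subseteq\mathbb{R}^2$ meet every vertical line in an interval, possibly empty. A *floor* of $S$ is a curve consisting of lower endpoints of these intervals. A *ceiling* is a curve consisting of upper endpoints.

**Lemma 2.3.** *Consider at most $k$ such sets, and $m$ curves, each a floor or a ceiling of one of them. Suppose that any two curves have at most two common points and cross at each. Call a point a* corner *if it lies on two curves and in all the sets. Then there are $O(m\beta(k))$ corners.*

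*Proof.* A corner on a floor lies on the upper envelope of the floors, and a corner on a ceiling lies on the lower envelope of the ceilings. Hence a vertical line contains at most two corners. It also meets at most $2k$ curves, since two floors, or two ceilings, of the same set cannot have overlapping domains.

Sort the endpoints of the curves from left to right, and cut along the vertical line through every $2k$-th one. These at most $m/k$ lines leave at most $3m$ curves in total, and at most $4k$ in each slab. Applying the envelope bound in each slab, we obtain $O(m\beta(k))$ vertical strips in which each of the two envelopes is a single curve or is absent.

Inside a strip, a corner cannot lie on two floors or on two ceilings, since they would cross there. So it is one of the at most two common points of the two envelopes. $\square$

**Transversals parallel to a facet.** In the next lemma, the facet need not belong to a member of $\mathcal Q$.

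**Lemma 2.4.** *Let $h$ be a facet of a member of $\mathcal P$, and let $\mathcal Q\subseteq\mathcal P$. The arcs of $\mathcal Q$ contain $O(n(\mathcal Q)\beta(k))$ lines parallel to $h$.*

*Proof.* Describe a line of $\mathcal L$ parallel to $h$ by $(\theta,z)$, where $z$ is its height on $\ell_0$ and $\theta\in[0,\pi)$ is the angle of the plane that it spans with $\ell_0$. Choose the origin of $\theta$ so that none of the finitely many lines to be counted has $\theta=0$. The lines with a given $\theta$ are parallel and coplanar, so those meeting a polyhedron $Q$ form an interval.

One line parallel to $h$ joins each point $p$ of an edge $e$ of $Q$ to a point $q$ of $\ell_0$, and $p-q$ is an affine function of $p$. For $p$ interior to $e$, this line touches $e$ exactly when the scalar products of $p-q$ with the outer normals of the two facets at $e$ have opposite signs. This happens on at most two intervals of $e$. Since $\theta$ turns monotonically along $e$, the touching lines form at most three curves in $0<\theta<\pi$.

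By Lemma 2.1, each of these $O(n(\mathcal Q))$ curves is a floor or a ceiling of the set of lines meeting its polyhedron. Curves of the same polyhedron are disjoint, and the other pairs satisfy the crossing hypothesis by (G3). The lines to be counted are corners, so Lemma 2.3 applies. $\square$

**Separating facets.** If a line turns about a finite point, it can leave a polyhedron and then meet it again on the other side of that point. Two facets of the polyhedron suffice to detect this.

**Lemma 2.5.** *Each $Q\in\mathcal P$ has two facets, called its* separating facets*, with the following property. Let $q\in\ell_0$, and let $J$ be a segment avoiding $q$ such that no line $qp$ with $p\in J$ is parallel to either facet. Then the points $p\in J$ for which $qp$ meets $Q$ form an interval.*

*Proof.* The halfspaces defining $Q$ cut $\ell_0$ in rays. Two of these rays already have intersection $\ell_0\cap Q$, whether or not it is empty. Choose the corresponding facets.

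If $q\in Q$, every line $qp$ meets $Q$. Otherwise the inner normal $u$ of one chosen facet satisfies $\langle u,x-q\rangle>0$ for all $x\in Q$. The line $qp$ meets $Q$ exactly when $p-q\in K\cup(-K)$, where $K$ is the convex cone $\{\lambda(x-q):\lambda>0,\ x\in Q\}$. The sign of $\langle u,p-q\rangle$ is constant on $J$, which rules out one of $K$ and $-K$. The remaining condition is convex. $\square$

## 3 The Complexity of $\mathcal T(\mathcal P)$

We first treat the lines that meet $\ell_0$, and then let $\ell_0$ run over the lines supporting the edges.

**Theorem 3.1.** *Let $\mathcal P$ be a family of $k$ convex polyhedra with $n$ facets in all, and let $\ell_0$ be a line, all in general position. For every $\varepsilon>0$, the complexity of $\mathcal T_{\ell_0}(\mathcal P)$ is $O(nk^{1+\varepsilon})$. It can be $\Omega(nk)$.*

*Proof.* By Lemma 2.2, it suffices to bound $N(\mathcal P)$. We use the following recurrence.

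**Lemma 3.2.** *Let $b=c\beta(k)$, where $c\ge1$ is a sufficiently large absolute constant. Partition $\mathcal Q\subseteq\mathcal P$ into $t\ge2$ possibly empty groups $\mathcal Q_1,\dots,\mathcal Q_t$, and put $\mathcal Q_{ij}=\mathcal Q_i\cup\mathcal Q_j$. Then*
$$N(\mathcal Q)\le b\sum_{i<j}N(\mathcal Q_{ij})+b^2\,t\,n(\mathcal Q)\,|\mathcal Q|. \tag{1}$$

*Proof.* A triple line whose three polyhedra lie in at most two groups is counted by $\sum N(\mathcal Q_{ij})$. It remains to count those whose polyhedra lie in three different groups.

*Cutting the arcs.* For each $i<j$, take the arcs of $\mathcal Q_{ij}$ defined by an edge from $\mathcal Q_i$ and an edge from $\mathcal Q_j$. Cut them by deleting every line that is parallel to $\ell_0$ or to one of the $2|\mathcal Q|$ separating facets of the whole family $\mathcal Q$. Call the resulting parts *fragments*, and let $M$ be their number.

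Lemma 2.2 counts the arcs, each of which contains at most one line parallel to $\ell_0$. Lemma 2.4, applied to $\mathcal Q_{ij}$, counts the other cuts. Since $\sum_{i<j}n(\mathcal Q_{ij})=(t-1)n(\mathcal Q)$, we get
$$M=O\Big(\sum_{i<j}N(\mathcal Q_{ij})+t\,n(\mathcal Q)\,|\mathcal Q|\,\beta(k)\Big). \tag{2}$$

*Counting their crossings.* Fix an edge $e$ of some $P\in\mathcal Q$. Represent the line through $q\in\ell_0$ and an interior point $p$ of $e$ by the point $(q,p)$ of the open strip $\ell_0\times\operatorname{relint}e$, with $p$ as the vertical coordinate. Being parallel to a facet with normal $u$ is the linear condition $\langle u,p-q\rangle=0$. So the separating facets of $\mathcal Q$ divide the strip into open convex cells. Each fragment that touches $e$ lies in one cell. It is a curve there, because its regulus is parametrized by $q$.

Fix a cell. For $Q\in\mathcal Q\setminus\{P\}$, let $S_Q$ be the set of points of the cell whose lines meet $Q$. By Lemma 2.5, $S_Q$ meets each vertical line in an interval. By Lemma 2.1, each fragment in the cell that touches $Q$ is a floor or a ceiling of $S_Q$. Fragments touching the same $Q$ come from the same $\mathcal Q_{ij}$ and are disjoint. The other pairs satisfy the crossing hypothesis by (G3).

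Thus Lemma 2.3 applies in every cell. Each fragment occurs for exactly two edges $e$, and in one cell for each. The total number of corners is therefore $O(M\beta(k))$.

Now let $\ell$ be a triple line of $\mathcal Q$ touching edges $e,f,g$ from three different groups $\mathcal Q_i,\mathcal Q_j,\mathcal Q_l$. By (G2), it meets the interior of every other member of $\mathcal Q$. So it lies on an arc of $\mathcal Q_{ij}$ defined by $e,f$, and on an arc of $\mathcal Q_{il}$ defined by $e,g$. Again by (G2), it was not deleted. Hence it lies on two fragments in a cell for $e$, and it is a corner because it is a transversal. Therefore
$$N(\mathcal Q)\le\sum_{i<j}N(\mathcal Q_{ij})+O(M\beta(k)),$$
and (2) gives (1). $\square$

To solve the recurrence, fix an integer $r>1/\varepsilon$ and put $s=\lceil k^{1/r}\rceil$. We claim that, for every integer $d\ge0$,
$$|\mathcal Q|\le2s^d\quad\Longrightarrow\quad N(\mathcal Q)\le(4bs)^{d+1}n(\mathcal Q).$$
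For $d=0$ there are no triple lines. For $d\ge1$, split $\mathcal Q$ into $t=2s$ groups of size at most $s^{d-1}$. By (1) and induction,
$$\frac{N(\mathcal Q)}{n(\mathcal Q)}\le 2bs\,(4bs)^d+4b^2s^{d+1}\le(4bs)^{d+1}.$$
Taking $d=r$ and using $s\le2k^{1/r}$, we obtain
$$N(\mathcal P)\le(8c\beta(k))^{r+1}\,nk^{1+1/r}=O(nk^{1+\varepsilon}),$$
since $\beta(k)=k^{o(1)}$. Appendix A gives the lower bound. $\square$

**Theorem 3.3 (All transversals).** *Let $\mathcal P$ be a family of $k$ convex polyhedra in general position in $\mathbb{R}^3$, with $n$ facets in all. For every $\varepsilon>0$, the complexity of $\mathcal T(\mathcal P)$ is $O(n^2k^{1+\varepsilon})$.*

*Proof.* Suppose that an extremal stabbing line touches some $P$ at an edge $e$, and let $\ell_0$ be the line of $e$. The stabbing line has weight 3 with respect to $\mathcal P\setminus\{P\}$, so it is a vertex of $\mathcal T_{\ell_0}(\mathcal P\setminus\{P\})$. Applying Theorem 3.1 to each of the $O(n)$ edges gives $O(n^2k^{1+\varepsilon})$ such lines.

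Any other extremal stabbing line has weights $2+2$ or $4$. By (G1), it passes through two vertices or lies in two distinct facet planes. There are $O(n^2)$ such lines. $\square$

## 4 Conclusion

The bounds of Kaplan, Rubin and Sharir follow from one planar estimate, applied twice, and an induction on subfamilies. Every line counted along the way is a transversal of the subfamily in which it is counted, which is why no sampling is needed.

The recursion loses a factor $O(\beta(k))$ per round, so it does not reduce $k^\varepsilon$ to a power of $\log k$. It also leaves open the gap between Theorem 3.3 and the lower bound $\Omega(n^2+nk^2)$ given in [4].

## A The Lower Bound in Theorem 3.1

The following is a variant of the construction in [4]. Let $m\ge k\ge2$, and take an infinite prism with $m$ facets, placed generically with respect to $\ell_0$. The lines of $\mathcal L$ in its facet planes form $m$ pencils. Every line of these pencils is tangent to the prism, unless it is parallel to the axis. Add $k-1$ generic halfspaces $Q_i$ containing none of the $m$ apices.

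In each pencil, exactly one line misses $Q_i$, namely the line parallel to $\partial Q_i$. Surround these $k-1$ lines by disjoint closed intervals of the pencil that avoid the direction of the axis. Now truncate all $k$ polyhedra by large generic simplices. By compactness, all lines of the $i$-th interval still meet every polyhedron other than $Q_i$, and the two ends of the interval still meet $Q_i$.

Since one line of the interval misses $Q_i$, another is tangent to it. That line is a transversal of weight $2+1$. This gives $m(k-1)$ extremal stabbing lines with $n\le m+5k$ facets, which is $\Omega(nk)$.

## B Avoiding the Davenport–Schinzel Bound

The proof of Theorem 3.1 still works if $\beta(k)$ is replaced by $k^\delta$, for a sufficiently small $\delta=\delta(\varepsilon)>0$. Grouping also proves this weaker envelope bound.

Let $E(m)$ be the maximum number of pieces in the envelope of at most $m$ curves, any two of which meet at most twice. Split the curves into $t$ groups of nearly equal size, and cut the envelope of each group at the abscissae of all $2m$ endpoints. Between consecutive abscissae, the sequence of curves on the full envelope has no alternation $a\dots b\dots a\dots b$. By the usual induction, its length is at most twice its number of distinct curves. Each of these curves also appears there on the envelope of its own group. Hence
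$$E(m)\le2t\big(E(\lceil m/t\rceil)+2m\big).$$
It follows that $E(t^r)\le2^r(4t+1)t^r$. Taking $t=\lceil m^{1/r}\rceil$ gives $E(m)=O(m^{1+1/r})$ for every fixed $r$.
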